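\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\hom}{\mathsf{Hom}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_{m}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\et}{\textup{\'et}}
\newcommand{\hG}{\widehat{\Gamma}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\cP}{\mathcal{P}}

\title[Representation Varieties in Positive Characteristic]{Topology of representation varieties of nilpotent groups in positive characteristic}
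\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a split connected reductive group over $\Z$, with compact form $K$, and let $\Gamma$ be a finitely generated nilpotent group. For every prime $p$, we determine the \'etale cohomology, with coefficients prime to $p$, of the variety $\hom(\Gamma,G)$ in characteristic $p$. It is the cohomology of the union of those components of $\hom(\Gamma,K)$ which contain a representation with finite image of order prime to $p$. As a consequence, we find exactly when the variety of commuting $r$-tuples in $G$ has the same cohomology in characteristic $p$ as over $\C$.
\end{abstract}

\maketitle

\section{Introduction}

Varieties of commuting elements in a reductive group are in general singular and reducible, and a list of their irreducible components seems out of reach. Over $\C$ their topology is nevertheless accessible. Pettet and Souto \cite{PeSo} showed that they retract onto the spaces of commuting elements in a maximal compact subgroup, and much is known about the latter (see \cite{Ba,BFM,GH,KaSm}). Bergeron \cite{Be} extended this retraction from free Abelian groups to all finitely generated nilpotent groups.

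In this article we ask what the corresponding topology is in characteristic $p$. Let $G$ be a split connected reductive group scheme over $\Z$, let $K$ be a maximal compact subgroup of $G(\C)$, and let $k$ be an algebraically closed field of characteristic $p>0$. Every connected reductive group over $k$ has the form $G_{k}$. For a finitely generated group $\Gamma$, the homomorphisms from $\Gamma$ to $G$ form an affine scheme $\hom(\Gamma,G)$, and our object of study is its fiber $\hom(\Gamma,G)_{k}$.

Call a representation $\Gamma\to K$ \emph{tame} if it is a limit of representations whose images are finite of order prime to $p$. We write $\hom(\Gamma,K)^{t}$ for the compact space of tame representations.

\begin{thm}\label{thm:Main}
Let $\Gamma$ be a finitely generated nilpotent group, and let $p$ be any prime. Then $\hom(\Gamma,K)^{t}$ is a union of connected components of $\hom(\Gamma,K)$, and for every $N$ prime to $p$ there is an isomorphism of graded rings
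\[
H_{\et}^{*}\big(\hom(\Gamma,G)_{k},\Z/N\big)\cong H^{*}\big(\hom(\Gamma,K)^{t},\Z/N\big).
\]
These isomorphisms are compatible as $N$ varies, and they match the connected components of the trivial representation.
\end{thm}

For $\Gamma=\Z$ this is the classical comparison between $G_{k}$ and $K$ (see \cite{FrPa}). For finite groups of order prime to $p$, the comparison of conjugacy classes of representations is due to Larsen \cite{GrRy}, and a scheme-theoretic form is in \cite[Appendix A]{DHKM}. Okay and Williams \cite{OkWi} have related comparison theorems for the classifying space for commutativity. In general, Deligne's generic base change theorem \cite{De} shows that, for fixed $\Gamma$, $G$ and $N$, the cohomology in characteristic $p$ is the complex one for all but finitely many $p$. It does not identify the exceptional primes, nor say what happens at them. As far as we know, both questions were open, although we know of no printed conjecture predicting the answer.

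The difficulty is that $\hom(\Gamma,G)$ is neither smooth nor proper over $\Z$. It need not even be flat. Jelisiejew \cite{Je} found, for every $p$, components of Hilbert schemes of points which lie entirely in characteristic $p$, and these give such components of $\hom(\Z^{r},\GL_{n})$ for suitable $r$ and $n$. Our second theorem shows that cohomology does not detect them. Recall that $p$ is a \emph{torsion prime} of $K$ if $H^{*}(K,\Z)$ has $p$-torsion.

\begin{thm}\label{thm:classification}
Let $\ell\neq p$ be a prime and let $r\geq1$. The graded rings $H_{\et}^{*}(\hom(\Z^{r},G)_{k},\Z/\ell)$ and $H^{*}(\hom(\Z^{r},G(\C)),\Z/\ell)$ are isomorphic if and only if one of the following holds:

$(1)$ $r=1$;

$(2)$ $r=2$ and $\pi_{1}(K)$ has no $p$-torsion;

$(3)$ $r\geq3$ and $p$ is not a torsion prime of $K$.
\end{thm}

In particular, there are no exceptional primes for $\GL_{n}$, $\SL_{n}$ or $\Sp_{2n}$, and none for commuting pairs in a simply connected group. We make no claim about cohomology with compact supports, or with $p$-torsion coefficients.

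Over $\C$, one begins by deforming representations to semisimple ones. In characteristic $p$ we use instead the map $g\mapsto g^{q}$, for $q$ a power of $p$. It is algebraic, it preserves commutativity, and its iterates eventually take only semisimple values. The proof of Theorem \ref{thm:Main} has three steps. In Section \ref{sec:groups} we pass to a quotient of $\Gamma$ on which the $q$-th power map is an endomorphism, and we invert this endomorphism to get a group $\hG$. In Section \ref{sec:compact} we show that, for the compact group, inverting it singles out the tame components and leaves their cohomology unchanged. In Section \ref{sec:comparison} we prove, by induction over Levi subgroups, that the morphisms
\begin{equation}\label{eq:chain}
\hom(\Gamma,G)_{k}\longleftarrow\hom(\hG,G)_{k}\longrightarrow\hom(\hG,G)_{R}\longleftarrow\hom(\hG,G)_{\C}
\end{equation}
induce isomorphisms in cohomology, for $k=\overline{\mathbb{F}}_{p}$ and a suitable discrete valuation ring $R\subset\C$. Section \ref{sec:applications} contains Theorem \ref{thm:classification} and further applications. Three general lemmata on \'etale cohomology are proved in the Appendix.

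\section{Finitely generated nilpotent groups}\label{sec:groups}

Fix a closed embedding $G\subset\GL_{n}$ over $\Z$ and a finitely generated nilpotent group $\Gamma$ of class at most $c$. Put $e=(n!)^{c}$, and let $e'$ be the largest divisor of $e$ prime to $p$. For a group $\Pi$, we denote by $\Pi^{j}$ the subgroup generated by all $j$-th powers. The letter $\Omega$ always denotes an algebraically closed field.

The first lemma is classical (see \cite{Su}, and compare \cite{BeSi}).

\begin{lem}\label{lem:exponent}
Let $H\subset\GL_{n}(\Omega)$ be nilpotent of class at most $c$, with no non-trivial unipotent element. Then $H^{e}$ is central in $H$. If $\Omega$ has characteristic $p$, or if $H$ is finite of order prime to $p$, then $H^{e'}$ is central.
\end{lem}

\begin{proof}
The group $H$ acts faithfully on the sum of the composition factors of $\Omega^{n}$, because the kernel of this action is unipotent. So it suffices to treat an irreducible nilpotent group $H\subset\GL_{d}(\Omega)$ with $d\leq n$. Let $Z_{0}=1,Z_{1},Z_{2},\dots$ be its upper central series. For $i\geq1$, the commutator embeds $Z_{i+1}/Z_{i}$ in $\hom(H,Z_{i}/Z_{i-1})$. For $i=1$ the commutators that occur are scalars of determinant one, so they lie in $\mu_{d}(\Omega)$. By induction, $|\mu_{d}(\Omega)|$ kills $Z_{i+1}/Z_{i}$ for all $i\geq1$. This number divides $n!$, and in characteristic $p$ it is prime to $p$. Finally, in a finite group of order prime to $p$ we have $H^{e}=H^{e'}$.
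\end{proof}

Let $\Gamma_{0}=\Gamma/[\Gamma^{e},\Gamma]$. Let $\Gamma_{1}$ be the quotient of $\Gamma/[\Gamma^{e'},\Gamma]$ by the normal subgroup formed by its elements of $p$-power order.

\begin{cor}\label{cor:factor}
Every representation $\Gamma\to K$ factors through $\Gamma_{0}$, and $\hom(\Gamma,K)^{t}=\hom(\Gamma_{1},K)^{t}$. If $\Omega$ has characteristic $p$, every representation $\Gamma\to G(\Omega)$ with semisimple values factors through $\Gamma_{1}$.
\end{cor}

\begin{proof}
Apply Lemma \ref{lem:exponent} to the image. For the second claim, note that factoring through $\Gamma_{1}$ is a closed condition. For the third, note that elements of $p$-power order are unipotent in characteristic $p$.
\end{proof}

A finitely generated nilpotent group of finite exponent is finite. Hence $\Gamma_{0}$ has a central free Abelian subgroup of finite index. Likewise, the image of $\Gamma^{e'}$ in $\Gamma_{1}$ is central, has finite index prime to $p$, and has no $p$-torsion. So we may fix a central free Abelian subgroup $A\subset\Gamma_{1}$ whose index $m$ is finite and prime to $p$.

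The transfer to a central subgroup of index $m$ is the map $\gamma\mapsto\gamma^{m}$. This map is therefore a homomorphism $\Gamma_{1}\to A$, and its kernel is the torsion subgroup. Fix a power $q>1$ of $p$ with $q\equiv1\pmod m$. Then
\[
\psi:\Gamma_{1}\to\Gamma_{1},\qquad\psi(\gamma)=\gamma^{q}=\gamma\cdot(\gamma^{m})^{(q-1)/m}
\]
is an injective homomorphism, and it induces the identity on $\Gamma_{1}/A$. Define
\[
\hG:=\varinjlim\big(\Gamma_{1}\xrightarrow{\psi}\Gamma_{1}\xrightarrow{\psi}\cdots\big),
\]
and identify $\Gamma_{1}$ with the first term. The group $\hA=A\otimes\Z[1/p]$ is central of index $m$ in $\hG$, and
\begin{equation}\label{eq:hat}
\hG=\Gamma_{1}\hA,\qquad\Gamma_{1}\cap\hA=A,\qquad\hG^{\mathrm{ab}}=\Gamma^{\mathrm{ab}}\otimes\Z[1/p].
\end{equation}
Composition with $\Gamma\to\Gamma_{1}\subset\hG$ will be called restriction to $\Gamma$.

\begin{lem}\label{lem:extend}
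Let $L\subset G_{\Omega}$ be a closed subgroup, where $\Omega$ has characteristic $p$.

$(1)$ Every representation $\Gamma\to L(\Omega)$ with semisimple values is the restriction of a representation $\hG\to L(\Omega)$.

$(2)$ The images of a representation $\hG\to L(\Omega)$ and of its restriction to $\Gamma$ have the same Zariski closure.
\end{lem}

\begin{proof}
(1) Such a representation $\rho$ factors through $\Gamma_{1}$. The Zariski closure of $\rho(A)$ is diagonalizable, so its group of points is uniquely $p$-divisible. Thus $\rho|_{A}$ extends to $\hA$, with values commuting with $\rho(\Gamma_{1})$. Now use \eqref{eq:hat}.

(2) An element $\gamma\in\hG$ is a $q^{j}$-th power for every $j$, so its image $s$ is semisimple. Choose $j$ with $\gamma^{q^{j}}\in\Gamma_{1}$. The quotient $\overline{\langle s\rangle}/\overline{\langle s^{q^{j}}\rangle}$ is a finite $p$-group of semisimple elements, hence trivial.
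\end{proof}

\section{Tame Representations in Compact Groups}\label{sec:compact}

Until Proposition \ref{prop:power}, $\Pi$ denotes any finitely generated group with a central free Abelian subgroup $A$ of finite index $m$. We write $Z(\rho)$ for the centralizer in $K$ of the image of $\rho\in\hom(\Pi,K)$. Observe that precomposition with any homomorphism preserves tameness.

\subsection{The connected components}

Given $\rho$, choose a maximal torus $S$ of $Z(\rho)$ and set
\[
\mathcal{C}(\rho):=\{g(\rho\chi)g^{-1}\ |\ g\in K,\ \chi\in\hom(\Pi,S)^{0}\},
\]
where $\hom(\Pi,S)^{0}$ is the identity component of $\hom(\Pi,S)$, a torus. Since maximal tori are conjugate, $\mathcal{C}(\rho)$ does not depend on $S$. For commuting tuples, the following description is the one in \cite{BFM}.

\begin{lem}\label{lem:components}
$(1)$ There is $d\geq1$, independent of $\rho$, with $\rho(A)^{d}\subset S$.

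$(2)$ For any $d\geq1$ with $\rho(A)^{d}\subset S$, the set $\mathcal{C}(\rho)$ contains a representation that factors through the finite group $\Pi/\Pi^{md}$.

$(3)$ The sets $\mathcal{C}(\rho)$ are finite in number, and they are the connected components of $\hom(\Pi,K)$.
\end{lem}

\begin{proof}
The identity component of $Z(\rho)\cap Z_{K}(S)$ is $S$.

(1) Let $a\in A$, and let $H$ be the common centralizer of $S$ and $\rho(a)$. Since $H$ contains $\rho(\Pi)$ and $S$, its center lies in $Z(\rho)\cap Z_{K}(S)$. So this center has identity component $S$, and it contains $\rho(a)$. Now $H$ is an isotropy group for the conjugation action on $K\times K$, and there are finitely many of these up to conjugacy. This bounds the number of components of its center.

(2) The map $\gamma\mapsto\rho(\gamma^{m})^{d}$ is a homomorphism $\Pi\to S$. It factors through the transfer $\Pi\to A$, so it lies in the torus $\hom(\Pi,S)^{0}$. Write it as $\chi^{md}$ with $\chi$ in this torus. Then $\rho\chi^{-1}$ kills $\Pi^{md}$.

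(3) For $\chi\in\hom(\Pi,S)^{0}$ we have $Z(\rho\chi)\cap Z_{K}(S)=Z(\rho)\cap Z_{K}(S)$. Thus $S$ is also a maximal torus of $Z(\rho\chi)$, and $\mathcal{C}(\rho\chi)=\mathcal{C}(\rho)$. So the sets $\mathcal{C}(\rho)$ partition $\hom(\Pi,K)$, and each one is compact and connected. They are finite in number by (1) and (2), because a finite group has finitely many conjugacy classes of representations in $K$.
\end{proof}

\begin{cor}\label{cor:tame}
The space $\hom(\Pi,K)^{t}$ is the union of the components which contain a representation with finite image of order prime to $p$. If $p\nmid m$, then $\rho$ is tame if and only if $\rho(A)^{d}\subset S$ for some $d$ prime to $p$.
\end{cor}

\begin{proof}
The points of finite order prime to $p$ are dense in any torus. So if $\rho$ has finite image of order prime to $p$, representations with this property are dense in $\mathcal{C}(\rho)$. This gives the first claim. The condition $\rho(A)^{d}\subset S$ depends only on $\mathcal{C}(\rho)$, so the second claim follows from the first and from Lemma \ref{lem:components}(2).
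\end{proof}

\subsection{The power map}

Suppose that $\Pi=\Delta\rtimes\langle x\rangle$ with $x$ of infinite order. A representation $\rho$ of $\Pi$ is determined by the pair $(\nu,g)=(\rho|_{\Delta},\rho(x))$. The element $g$ normalizes $Z(\nu)$, and $g^{m}\in Z(\nu)$ because $x^{m}$ is central.

\begin{lem}\label{lem:fiber}
Assume $p\nmid m$. Then $\rho=(\nu,g)$ is tame if and only if $\nu$ is tame and $g^{d}\in Z(\nu)^{0}$ for some $d$ prime to $p$.
\end{lem}

\begin{proof}
We apply Corollary \ref{cor:tame} to $(\Pi,A)$ and to $(\Delta,A\cap\Delta)$. Put $H=Z(\nu)$, and let $\sigma$ be conjugation by $g$. Then $Z(\rho)=H^{\sigma}$. Let $S$ be a maximal torus of $H^{\sigma}$, and let $S'$ be its centralizer in $H^{0}$, which is connected and $\sigma$-stable. By maximality of $S$, the automorphism $\sigma$ fixes no non-zero vector in the Lie algebra of $[S',S']$. An automorphism of a non-zero compact semisimple Lie algebra always fixes such a vector. Hence $S'$ is a torus, and it is maximal in $H$. Moreover, $S$ is the identity component of $(S')^{\sigma}$.

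If $\rho(A)^{d}\subset S$, then $\nu(A\cap\Delta)^{d}\subset S'$ and $g^{md}\in H^{0}$. This proves one direction.

For the other, choose $d$ prime to $p$ with $\nu(A\cap\Delta)^{d}\subset S'$ and $g^{d}\in H^{0}$. Since $g$ centralizes $S$, we get $g^{d}\in S'$, so $\sigma^{d}$ is trivial on $S'$. The image of the norm $s\mapsto s\,\sigma(s)\cdots\sigma^{d-1}(s)$ on $S'$ is connected and fixed by $\sigma$, so it lies in $S$. Therefore $s^{d}\in S$ for all $s\in(S')^{\sigma}$. This applies to $s=g^{d}$, and to $s=\nu(a)^{d}$ for $a\in A\cap\Delta$. Now write an element of $A$ as $a=\delta x^{j}$ with $\delta\in\Delta$. Then $a^{m}=\delta^{m}x^{jm}$ with $\delta^{m}\in A\cap\Delta$, and so $\rho(a)^{md^{2}}\in S$.
\end{proof}

\begin{lem}\label{lem:coset}
Let $H$ be a compact Lie group, and let $g\in H$ have order $d$ prime to $p$ in $\pi_{0}(H)$. Then the $q$-th power map $gH^{0}\to g^{q}H^{0}$ induces an isomorphism on homology with coefficients in $\Z[1/p]$.
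\end{lem}

\begin{proof}
Let $\sigma$ be conjugation by $g$. For $y\in H^{0}$ we have $(yg)^{q}=y\,\sigma(y)\cdots\sigma^{q-1}(y)\,g^{q}$. So, after translating both cosets to $H^{0}$, the map acts on homotopy groups by $1+\sigma+\cdots+\sigma^{q-1}$. The automorphism $\sigma^{d}$ of $H^{0}$ is inner, and acts trivially on them.

The element $1+t+\cdots+t^{q-1}$ is a unit of $\Z[1/p][t]/(t^{d}-1)$. Indeed, if it vanished in a residue field, we would have $t^{q}=t^{d}=1$ there, hence $t=1$ and $q=0$, which is absurd. So our map is an isomorphism on $\pi_{*}\otimes\Z[1/p]$. As $H^{0}$ is a simple space, it is also one on homology with coefficients in $\Z[1/p]$.
\end{proof}

We return to the group $\Gamma_{1}$, and also write $\psi$ for the self-map $\rho\mapsto\rho\circ\psi$ of any of its representation spaces.

\begin{prop}\label{prop:power}
Let $N$ be prime to $p$. Then $\psi^{*}$ is an automorphism of $H^{*}(\hom(\Gamma_{1},K)^{t},\Z/N)$, and restriction induces an isomorphism
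\[
\varinjlim_{\psi^{*}}H^{*}(\hom(\Gamma_{1},K),\Z/N)\cong H^{*}(\hom(\Gamma_{1},K)^{t},\Z/N).
\]
\end{prop}

\begin{proof}
The quotient of $\Gamma_{1}$ by its torsion subgroup is free Abelian. Let $x_{1},\dots,x_{r}$ lift a basis. Then $\Gamma_{1}=\Delta_{i}\rtimes\langle x_{i}\rangle$, where $\Delta_{i}$ is generated by the torsion subgroup and the $x_{j}$ with $j\neq i$. Since $x_{i}^{q-1}$ is central, there is an endomorphism $\psi_{i}$ which fixes $\Delta_{i}$ pointwise and sends $x_{i}$ to $x_{i}^{q}$. Checking on generators gives $\psi=\psi_{1}\cdots\psi_{r}$.

The map $\psi_{i}$ sends $(\nu,g)$ to $(\nu,g^{q})$, so it preserves the fibers of the restriction map
\[
\hom(\Gamma_{1},K)^{t}\to\hom(\Delta_{i},K).
\]
Consider the fiber through a point $(\nu,g_{0})$, and the compact Lie group $H=Z(\nu)\langle g_{0}\rangle$. The pair $(\nu,g)$ is a representation exactly when $g\in g_{0}Z(\nu)$. By Lemma \ref{lem:fiber}, the fiber is the union of those components of this coset whose order in $\pi_{0}(H)$ is prime to $p$. The $q$-th power map is injective on the elements of such order, so it permutes these components. By Lemma \ref{lem:coset}, it induces an automorphism of the cohomology of the fiber. All our spaces are compact and semi-algebraic, so the Leray spectral sequence shows that $\psi_{i}^{*}$ is an automorphism. Hence so is $\psi^{*}$.

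By Lemma \ref{lem:components}, each of the finitely many components of $\hom(\Gamma_{1},K)$ contains a representation $\rho$ with finite image. For large $j$, the image of $\rho\circ\psi^{j}$ has order prime to $p$. By Corollary \ref{cor:tame}, some iterate of $\psi$ therefore maps all of $\hom(\Gamma_{1},K)$ into $\hom(\Gamma_{1},K)^{t}$. So the two spaces give the same direct limit.
\end{proof}

\section{Comparison of Representation Varieties}\label{sec:comparison}

\'Etale cohomology with coefficients prime to $p$ is unchanged by an extension of algebraically closed fields, so we assume $k=\overline{\mathbb{F}}_{p}$. Let $R$ be the strict henselization of $\Z_{(p)}$, with residue field $k$, and fix an embedding $R\subset\C$. All schemes in this section are quasi-compact and separated over $R$, but they need not be of finite type. Our reference for \'etale cohomology is \cite{SGA4}.

\subsection{Cohomologically constant schemes}

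Fix a prime $\ell\neq p$, and write $H^{*}(Y)=H_{\et}^{*}(Y,\Z/\ell)$. A morphism is an \emph{equivalence} if it induces an isomorphism on $H^{*}$. An $R$-scheme $Y$ is \emph{cohomologically constant} if $Y_{k}\to Y$ and $Y_{\C}\to Y$ are both equivalences. The standard examples are smooth proper $R$-schemes, $\A^{1}$ and $\Gm$. Universal homeomorphisms are equivalences, so the scheme structure on a closed subset will not matter.

For a proper surjection $Y'\to Y$, cohomological descent gives a spectral sequence converging to $H^{*}(Y)$, whose first page consists of the cohomology of the fiber powers $Y'\times_{Y}\cdots\times_{Y}Y'$. Thus a morphism between two proper surjections is an equivalence on the bases if it is one on all the fiber powers. In particular, $Y$ is cohomologically constant if all the fiber powers are. We refer to both statements as \emph{descent}.

The next three lemmata are proved in Appendix \ref{appendix}. The second is a form of Springer's contraction lemma \cite{Sp}.

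\begin{lem}\label{lem:fibration}
Let $B$ be a smooth irreducible $R$-scheme.

$(1)$ Let $E\to B$ be Zariski locally of the form $U\times_{R}Y\to U$. If $B$ and $Y$ are cohomologically constant, then so is $E$.

$(2)$ A morphism of schemes over $B_{k}$ is an equivalence if, Zariski locally on $B_{k}$, it has the form $\mathrm{id}\times f$ for an equivalence $f$ of $k$-schemes.
\end{lem}

For example, a split reductive group is cohomologically constant, as one sees by projecting it to its flag variety.

\begin{lem}\label{lem:contraction}
Let the multiplicative monoid $\A^{1}$ act on a scheme $W$, and let $W^{0}=0\cdot W$. If $\pi:Y\to W$ is proper and $\Gm$-equivariant, then the inclusion $\pi^{-1}(W^{0})\to Y$ is an equivalence.
\end{lem}

Let $\Xi$ be a finitely generated $\Z[1/p]$-module, and consider the diagonalizable group $\Spec R[\Xi]$. A \emph{torsion coset} in it is a translate, by an $R$-point of finite order prime to $p$, of a subgroup $\Spec R[\Xi/\Xi']$, where $\Xi'$ is a $\Z[1/p]$-submodule.

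\begin{lem}\label{lem:cosets}
Every finite intersection of torsion cosets is cohomologically constant.
\end{lem}

This is where the passage to $\hG$ is needed: the group $\mu_{p}=\Spec R[\Z/p]$ is not cohomologically constant.

\subsection{Representations with a fixed point}

Fix a split maximal torus $T$ and a Borel subgroup of $G$ containing it. Let $L\subset G_{R}$ be a standard Levi subgroup, possibly $G_{R}$ itself. Let $C$ be its center, and put $L_{\ad}=L/C$ and $\bar{L}=L/Z(G)$. The kernel of $\bar{L}\to L_{\ad}$ is diagonalizable. Its character group is the quotient of the root lattice of $G$ by that of $L$, which is free. So the kernel is a split torus, and $\bar{L}\to L_{\ad}$ has sections Zariski locally.

An \emph{admissible $L$-scheme} is a smooth, closed, $\bar{L}$-stable subscheme $Q$ of the projective space of a representation of $\bar{L}$ on a free $R$-module of finite rank. Admissibility is preserved by products and by restriction to a smaller Levi subgroup. The scheme
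\[
\cP=\coprod_{P}L/P,
\]
where $P$ runs over the proper standard parabolic subgroups of $L$, is admissible. For any group $\Pi$, define the closed subscheme
\[
X(\Pi,L,Q):=\{(\rho,z)\in\hom(\Pi,L)\times Q\ |\ \rho(\Pi)\text{ fixes }z\}.
\]
We use the same notation with $L$ replaced by a parabolic subgroup of it. The case of interest is $Q=\Spec R$, but the induction requires general $Q$.

\begin{thm}\label{thm:induction}
For every $L$ and every admissible $L$-scheme $Q$:

$(1)$ $X(\hG,L,Q)$ is cohomologically constant;

$(2)$ the restriction $X(\hG,L,Q)_{k}\to X(\Gamma,L,Q)_{k}$ is an equivalence.
\end{thm}

\subsection{Irreducible representations}

Fix $L$ and $Q$, and let $\Omega$ be an $R$-algebra. A representation in $L(\Omega)$ is \emph{irreducible} if it has no fixed point in $\cP(\Omega)$, that is, if it lies in no proper parabolic subgroup. An irreducible representation centralizes no non-central torus. By the Borel--Tits theorem \cite{BoTi}, it also normalizes no non-trivial unipotent subgroup.

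The stabilizer in $C_{\Omega}$ of a point $z\in Q(\Omega)$ is cut out by the differences of the weights of $C$ occurring in $z$. Hence there is a finite list of diagonalizable subgroups $C_{i}\subset C$ such that every such stabilizer is some $(C_{i})_{\Omega}$. Note that $\hom(\hG,C_{i})$ is diagonalizable, and that its character group $\Xi_{i}=\hG^{\mathrm{ab}}\otimes X^{*}(C_{i})$ is a finitely generated $\Z[1/p]$-module.

\begin{lem}\label{lem:irreducible}
There is a finite quotient $F$ of $\hG$, of order prime to $p$ and with $\Gamma\to F$ surjective, having the following property. If $(\rho,z)\in X(\hG,L,Q)(\Omega)$, with $\rho$ irreducible, and $C_{i}$ is the stabilizer of $z$ in $C$, then
\[
\rho=\rho_{1}\chi\quad\text{for some }\rho_{1}\in\hom(F,L)(\Omega)\text{ and }\chi\in\hom(\hG,C_{i})(\Omega).
\]
Moreover, if $\Omega$ has characteristic $p$, every irreducible representation $\Gamma\to L(\Omega)$ is the restriction of one of $\hG$.
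\end{lem}

\begin{proof}
Let $a\in\hA$ and $g=\rho(a)$. The image of $\rho$ centralizes the unipotent part of $g$, so $g$ is semisimple. After conjugating $\rho$, assume $g\in T(\Omega)$. The centralizer of $g$ in $L(\Omega)$ is generated by $T(\Omega)$, the root subgroups with $\alpha(g)=1$, and representatives of the Weyl group elements $w$ fixing $g$. Let $D\subset T$ be defined by the corresponding equations $\alpha(t)=1$ and $w(t)=t$. Then $D$ contains $g$ and $C$, and $D(\Omega)$ centralizes the image of $\rho$. Hence $D/C$ is finite. There are finitely many possibilities for $D$, so there is $b\geq1$, depending only on $L$, with $\rho(\hA)^{b}\subset C(\Omega)$. Since $\hA$ is $p$-divisible, we may take $b$ prime to $p$.

It follows that $\gamma\mapsto\rho(\gamma^{m})^{b}$ is a homomorphism $\chi_{0}:\hG\to C(\Omega)$. Its values fix $z$, so they lie in $C_{i}(\Omega)$. Choose $u$ prime to $p$ which kills the torsion of all the $\Xi_{i}$. The $u$-th powers in $\hom(\Xi_{i},\Omega^{\times})$ form a divisible group, so $\chi_{0}^{u}=\chi^{mbu}$ for some $\chi\in\hom(\hG,C_{i})(\Omega)$. Then $\rho\chi^{-1}$ factors through $F:=\hG/\hG^{mbu}$. This is a quotient of $\hG/\hA^{mbu}$, which by \eqref{eq:hat} equals $\Gamma_{1}/A^{mbu}$. So $F$ is as required.

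For the last claim, let $H$ be the Zariski closure of the image of the given representation. In characteristic $p$ the unipotent elements of $H$ are those of $p$-power order, and they form a normal subgroup because $H$ is nilpotent. This subgroup must be trivial. By the Jordan decomposition, $H$ consists of semisimple elements, and Lemma \ref{lem:extend}(1) applies.
\end{proof}

We will use two known facts, for a finite group $F$ of order prime to $p$.

\begin{itemize}
\item[(a)] If $F$, or a diagonalizable group of finite type, acts on a smooth projective $R$-scheme, then the fixed locus is smooth and projective over $R$ (see \cite[Prop. A.8.10]{CGP}).
\item[(b)] Let $H$ be a split reductive group over $R$. Every geometric point of $\hom(F,H)$ is conjugate to one coming from an $R$-point, and the orbit morphism $H\to\hom(F,H)$ of any $R$-point is smooth (see \cite[Appendix A]{DHKM}, and Larsen's appendix to \cite{GrRy}).
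\end{itemize}

We write $\bar{\rho}$ for the composite of a representation $\rho$ with $L\to L_{\ad}$.

\begin{lem}\label{lem:orbit}
Let $\rho_{0}\in\hom(F,L)(R)$ be irreducible over one geometric point of $\Spec R$. Then it is irreducible over all of them. Moreover, the orbit morphism of $\bar{\rho}_{0}$ is a finite \'etale Galois cover $L_{\ad}\to O$ of a connected component $O$ of $\hom(F,L_{\ad})$.
\end{lem}

\begin{proof}
By (a), the fixed locus of $\rho_{0}$ in $\cP$ is smooth and proper over $R$. One of its fibers is empty, so it is empty.

We check that the orbit morphism is proper. Let $\mathfrak{o}$ be a complete discrete valuation ring over $R$, with uniformizer $\varpi$. Suppose that $g\in L_{\ad}(\mathfrak{o}[1/\varpi])$ and that $g\bar{\rho}_{0}g^{-1}$ has values in $L_{\ad}(\mathfrak{o})$. By the Cartan decomposition, $g=g_{1}\lambda(\varpi)g_{2}$ with $g_{1},g_{2}\in L_{\ad}(\mathfrak{o})$ and $\lambda$ a cocharacter. If $h$ is a value of $g_{2}\bar{\rho}_{0}g_{2}^{-1}$, then both $h$ and $\lambda(\varpi)h\lambda(\varpi)^{-1}$ are integral. Looking at matrix entries in a faithful representation where $\lambda$ is diagonal, we see that the reduction of $h$ lies in the parabolic subgroup defined by $\lambda$. Irreducibility forces $\lambda=0$, so $g$ is integral.

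The orbit morphism is thus proper, affine and, by (b), smooth. So it is finite \'etale onto its image $O$, which is open, closed and connected. The stabilizer of $\bar{\rho}_{0}$ is finite \'etale over the strictly henselian ring $R$, hence a constant group.
\end{proof}

\subsection{Proof of Theorem \ref{thm:induction}}

We argue by induction on $\dim L$, for all $Q$ simultaneously. Let $X$ stand either for the $R$-scheme $X(\hG,L,Q)$ or for the $k$-scheme $X(\Gamma,L,Q)_{k}$, and let $\Pi$ be $\hG$ or $\Gamma$ accordingly. In the second case, all schemes below are taken over $k$.

\medskip\noindent\emph{Step 1: decomposition of $X$.}
The reducible locus $X^{\mathrm{red}}$ is the image of the proper morphism $X(\Pi,L,Q\times\cP)\to X$, so it is closed. Let $F$ be as in Lemma \ref{lem:irreducible}. Each of the finitely many components $O$ from Lemma \ref{lem:orbit} is closed in $\hom(\Pi,L_{\ad})$, since $\Pi\to F$ is surjective. Let $X_{O}\subset X$ be its inverse image. All points of $X_{O}$ are irreducible. Conversely, by Lemma \ref{lem:irreducible} and (b), every irreducible point lies in some $X_{O}$. Therefore
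\[
X=X^{\mathrm{red}}\sqcup\coprod_{O}X_{O}
\]
is a partition into open and closed subsets. Restriction from $\hG$ to $\Gamma$ respects it. So it suffices to prove (1) and (2) for each piece.

\medskip\noindent\emph{Step 2: the reducible locus.}
This locus is empty if $L=T$. In general, the fiber powers of the proper surjection $X(\Pi,L,Q\times\cP)\to X^{\mathrm{red}}$ are disjoint unions of schemes
\[
X(\Pi,L,Q'\times L/P),\qquad Q'=Q\times\cP^{j},\quad j\geq0.
\]
By descent, it suffices to prove (1) and (2) for these. The projection of such a scheme to $L/P$ is trivialized by local sections of $L\to L/P$, compatibly with restriction, and its fiber is $X(\Pi,P,Q')$. By Lemma \ref{lem:fibration}, it suffices to treat this fiber.

Let $M$ be the standard Levi subgroup of $P$, and let $\lambda$ be a cocharacter of $T$ defining $P$. Conjugation by $\lambda$ extends to an action of the monoid $\A^{1}$ on $P$ by group endomorphisms, in which $0$ acts as the projection to $M$. So $\A^{1}$ acts on $W=\hom(\Pi,P)$, and $W^{0}=\hom(\Pi,M)$. The morphism $X(\Pi,P,Q')\to W$ is proper, and it is $\Gm$-equivariant when $\Gm$ acts on $Q'$ through $\lambda$. By Lemma \ref{lem:contraction}, the inclusion
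\[
X(\Pi,M,Q')\hookrightarrow X(\Pi,P,Q')
\]
is an equivalence, and the same is true after base change to $k$ or $\C$. Since $\dim M<\dim L$, the induction hypothesis completes this step.

\medskip\noindent\emph{Step 3: the irreducible locus.}
Fix $\rho_{0}$ and $O$ as in Lemma \ref{lem:orbit}, and let $\widetilde{X}=X_{O}\times_{O}L_{\ad}$. The fiber powers of $\widetilde{X}\to X_{O}$ are finite disjoint unions of copies of $\widetilde{X}$. By descent, it suffices to treat $\widetilde{X}$. The group $\bar{L}$ acts on $X$, and local sections of $\bar{L}\to L_{\ad}$ trivialize $\widetilde{X}\to L_{\ad}$, compatibly with restriction. The fiber consists of the pairs $(\rho,z)$ with $\bar{\rho}=\bar{\rho}_{0}$, so it is
\[
Y(\Pi)=\{(\chi,z)\in\hom(\Pi,C)\times Q\ |\ \rho_{0}\chi\text{ fixes }z\}.
\]
By Lemma \ref{lem:fibration}, we are reduced to proving (1) and (2) for $Y(\Pi)$.

For (2), the last equality in \eqref{eq:hat} shows that $\hom(\hG,C)_{k}$ is the inverse limit of the diagonalizable group $\hom(\Gamma,C)_{k}$ along its $p$-th power map. In characteristic $p$ this map is a universal homeomorphism, hence so is $\hom(\hG,C)_{k}\to\hom(\Gamma,C)_{k}$. By Lemma \ref{lem:extend}(2), $Y(\hG)_{k}$ is set-theoretically the inverse image of $Y(\Gamma)_{k}$. Therefore $Y(\hG)_{k}\to Y(\Gamma)_{k}$ is a universal homeomorphism too.

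For (1), note that $\hom(F,C)$ is diagonalizable of finite order prime to $p$, so it is a constant group over $R$. For each $\tau\in\hom(F,C)(R)$ and each $i$, consider the closed subscheme
\[
Y_{\tau,i}=\big(\tau\cdot\hom(\hG,C_{i})\big)\times\big(Q^{C_{i}}\big)^{(\rho_{0}\tau)(F)}\subset Y(\hG).
\]
These finitely many subschemes cover $Y(\hG)$. Indeed, take a geometric point $(\rho,z)$ with $\bar{\rho}=\bar{\rho}_{0}$, and write $\rho=\rho_{1}\chi$ as in Lemma \ref{lem:irreducible}. Then $\rho_{1}$ fixes $z$, and $\bar{\rho}_{1}=\bar{\rho}_{0}$ gives $\rho_{1}=\rho_{0}\tau$ for some $\tau$.

Any intersection of the $Y_{\tau,i}$ is a product of two factors. The first is an intersection of torsion cosets in $\hom(\hG,C)$. The second is the locus in $Q$ fixed by some of the central subgroups $C_{i}$ and by a subgroup of
\[
\rho_{0}(F)\cdot\{t\in C(R)\ |\ t^{|F|}=1\}.
\]
The latter group is finite of order prime to $p$, so repeated use of (a) shows that the second factor is smooth and projective. By Lemma \ref{lem:cosets}, and Lemma \ref{lem:fibration} applied to each component of the second factor, every intersection is cohomologically constant. Descent along $\coprod Y_{\tau,i}\to Y(\hG)$ now proves (1). \qed

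\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
By Corollary \ref{cor:factor}, $\hom(\Gamma,K)=\hom(\Gamma_{0},K)$. So Corollary \ref{cor:tame}, applied to $\Gamma_{0}$, shows that the tame locus is a union of components.

Theorem \ref{thm:induction}, with $L=G_{R}$ and $Q=\Spec R$, shows that the three morphisms in \eqref{eq:chain} induce isomorphisms with coefficients in $\Z/\ell$, for every prime $\ell\neq p$. By the five lemma, they do so with coefficients in $\Z/N$.

The scheme $\hom(\hG,G)_{\C}$ is the inverse limit along $\psi$ of the affine schemes $\hom(\Gamma_{1},G)_{\C}$. Continuity of \'etale cohomology and Artin's comparison theorem give
\[
H_{\et}^{*}(\hom(\hG,G)_{\C},\Z/N)\cong\varinjlim_{\psi^{*}}H^{*}(\hom(\Gamma_{1},G(\C)),\Z/N).
\]
Since $\Gamma_{1}$ is finitely generated and nilpotent, Bergeron's theorem \cite{Be} says that the inclusion $\hom(\Gamma_{1},K)\subset\hom(\Gamma_{1},G(\C))$ is a homotopy equivalence. This inclusion commutes with $\psi$. By Proposition \ref{prop:power} and Corollary \ref{cor:factor}, the direct limit is therefore $H^{*}(\hom(\Gamma,K)^{t},\Z/N)$.

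All the isomorphisms used are multiplicative and natural in the coefficients, and all the maps involved preserve the trivial representation.
\end{proof}

\begin{rem}
Nilpotence cannot be weakened to solvability or to virtual nilpotence. Take $\Gamma=S_{3}$, $G=\GL_{2}$ and $p=2$. The only tame representation is the trivial one. However, the trace of a $3$-cycle is locally constant on $\hom(\Gamma,G)_{k}$, and it separates the trivial representation from the irreducible one. So this variety is disconnected.
\end{rem}

\section{Applications to Commuting Varieties}\label{sec:applications}

We now take $\Gamma=\Z^{r}$, and view representations as commuting $r$-tuples. A tuple, or a subgroup, is \emph{toral} if it lies in a torus of $K$. Toral tuples are tame. By Lemma \ref{lem:fiber}, a tame tuple stays tame when we append a commuting element of finite order prime to $p$.

\subsection{Independence of the characteristic}

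\begin{lem}\label{lem:all-tame}
All commuting $r$-tuples in $K$ are tame if and only if all commuting $r$-tuples of elements of $p$-power order are toral.
\end{lem}

\begin{proof}
A tame tuple of elements of $p$-power order lies in the torus $S$ of Corollary \ref{cor:tame}. This proves one direction. For the other, Lemma \ref{lem:components} and Corollary \ref{cor:tame} show that it suffices to consider a tuple $(g_{1},\dots,g_{r})$ of elements of finite order. Write $g_{i}=u_{i}v_{i}$, where $u_{i}$ and $v_{i}$ are powers of $g_{i}$, of $p$-power order and of order prime to $p$ respectively. By hypothesis $(u_{1},\dots,u_{r})$ is toral, so $(u_{1},\dots,u_{r},v_{1},\dots,v_{r})$ is tame. Our tuple is obtained from this one by precomposing with a homomorphism $\Z^{r}\to\Z^{2r}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classification}]
By \cite{PeSo}, the space $\hom(\Z^{r},G(\C))$ is homotopy equivalent to $\hom(\Z^{r},K)$. If every tuple is tame, the two rings are isomorphic by Theorem \ref{thm:Main}. If not, the same theorem shows that their degree zero parts have different dimensions. So we must decide when the condition of Lemma \ref{lem:all-tame} holds.

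It always holds for $r=1$. The other cases are settled by the following results of Borel \cite{Bo} and Steinberg \cite[\S2]{St}. If $\pi_{1}(K)$ has no $p$-torsion, then elements of $p$-power order have connected centralizers, so commuting pairs of them are toral. If it has $p$-torsion, then $K$ contains a non-toral subgroup $(\Z/p)^{2}$. If $p$ is not a torsion prime, then every finite Abelian $p$-subgroup is toral. If it is one, then $K$ contains a non-toral elementary Abelian $p$-subgroup of rank at most $3$.
\end{proof}

\subsection{The identity component}

Even at an exceptional prime, Theorem \ref{thm:Main} leaves the cohomology of the component of the trivial representation unchanged. So the known results about this component hold in all characteristics. We give two examples. Let $T_{K}$ be a maximal torus of $K$, with Weyl group $W$.

\begin{cor}
Let $X^{0}$ be the connected component of the trivial representation in $\hom(\Z^{r},G)_{k}$, and let $\ell\neq p$ be a prime.

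$(1)$ $H_{\et}^{*}(X^{0},\Q_{\ell})\cong H^{*}(K/T_{K}\times T_{K}^{r},\Q_{\ell})^{W}$.

$(2)$ For $r\geq2$, the group $H_{\et}^{*}(X^{0},\Z_{\ell})$ has torsion if and only if $\ell$ divides $|W|$.
\end{cor}

\begin{proof}
Let $X_{K}^{0}$ be the corresponding component of $\hom(\Z^{r},K)$, a finite complex. Passing to the limit over $N=\ell^{j}$ gives $H_{\et}^{*}(X^{0},\Z_{\ell})\cong H^{*}(X_{K}^{0},\Z)\otimes\Z_{\ell}$. For $X_{K}^{0}$, statement (1) is a theorem of Baird \cite{Ba}, and statement (2) is a theorem of Gritschacher and Hone \cite{GH}.
\end{proof}

\subsection{Commuting triples}

We end with a case where the surviving components can be counted. Let $K$ be simple and simply connected, and let $(x,y,z)$ be a commuting triple. The group $Z_{K}(x)$ is connected. The \emph{order} of the triple is the order of the commutator $\zeta(y,z)$ of lifts of $y$ and $z$ to its universal cover. By \cite{BFM} (see also \cite{KaSm}), the order is constant on components. There are $\varphi(d)$ components of order $d$ if $d$ divides a coroot integer of $K$, and none otherwise; here $\varphi$ is Euler's function.

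\begin{cor}
Let $G$ be simple and simply connected. The number of connected components of $\hom(\Z^{3},G)_{k}$ is $\sum\varphi(d)$, summed over the integers $d\geq1$ prime to $p$ which divide a coroot integer.
\end{cor}

\begin{proof}
By Theorem \ref{thm:Main}, we must show that a component is tame exactly when its order is prime to $p$. The commutator $\zeta$ is bimultiplicative on the group generated by $y$ and $z$. So a triple of elements of order prime to $p$ has order prime to $p$. Conversely, take a triple of elements of finite order in a component of order prime to $p$. Let $y_{p}$ and $z_{p}$ be the $p$-parts of $y$ and $z$. Then $\zeta(y_{p},z_{p})$ is a power of $\zeta(y,z)$ and has $p$-power order, so it is trivial. Hence $y_{p}$ and $z_{p}$ lie in a maximal torus of $Z_{K}(x)$, and $(x,y_{p},z_{p})$ is toral. Appending the prime-to-$p$ parts of $y$ and $z$, as in Lemma \ref{lem:all-tame}, shows that $(x,y,z)$ is tame.
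\end{proof}

For instance, the variety of commuting triples in $\mathsf{E}_{8}$ has $7$ connected components in characteristic $2$, has $8$ in characteristics $3$ and $5$, and has $12$ in every other characteristic.

\appendix

\section{Proofs of Lemmata \ref{lem:fibration}, \ref{lem:contraction} and \ref{lem:cosets}}\label{appendix}

Throughout, $\Lambda=\Z/\ell$.

\subsection{Proof of Lemma \ref{lem:fibration}}

(1) Let $g:Y\to\Spec R$ and $h:E\to B$ be the projections. The stalks of $R^{j}g_{*}\Lambda$ are $H^{j}(Y)$ and $H^{j}(Y_{\overline{\Q}})\cong H^{j}(Y_{\C})$. So this sheaf is constant, with value $V=H^{j}(Y)$. By smooth base change, $R^{j}h_{*}\Lambda$ is Zariski locally constant with value $V$. It is then constant, because $B$ is irreducible.

For $s\in\{k,\C\}$, smooth base change also shows that $R^{j}(h_{s})_{*}\Lambda$ is locally constant with value $H^{j}(Y_{s})$. The base change map from $(R^{j}h_{*}\Lambda)|_{B_{s}}$ to this sheaf is locally the restriction $H^{j}(Y)\to H^{j}(Y_{s})$, so it is an isomorphism. The map between the Leray spectral sequences of $h$ and $h_{s}$ is therefore $H^{i}(B)\otimes V\to H^{i}(B_{s})\otimes V$ on the second page. This is an isomorphism by hypothesis.

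(2) By smooth base change, the morphism induces isomorphisms between the higher direct images of $\Lambda$ on $B_{k}$. We again compare Leray spectral sequences. \qed

\subsection{Proof of Lemma \ref{lem:contraction}}

The subset $W^{0}$ is the fixed locus of the idempotent $0$, so it is closed and $\Gm$-stable. Fix $j$, and let $\mathcal{F}$ be the extension by zero of the restriction of $R^{j}\pi_{*}\Lambda$ to $W\setminus W^{0}$. By proper base change and the Leray spectral sequence, it suffices to show that $H^{*}(W,\mathcal{F})=0$.

Let $a,\mathrm{pr}:\A^{1}\times W\to W$ be the action and the projection, and let $i_{0},i_{1}:W\to\A^{1}\times W$ be the sections at $0$ and $1$. The sheaf $a^{*}\mathcal{F}$ vanishes on $\{0\}\times W$. By equivariance it is isomorphic to $\mathrm{pr}^{*}\mathcal{F}$ on $\Gm\times W$. So there is an exact sequence
\[
0\to a^{*}\mathcal{F}\to\mathrm{pr}^{*}\mathcal{F}\to i_{0*}\mathcal{F}\to0.
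\]
As $\ell$ is invertible, \'etale cohomology is $\A^{1}$-invariant, and the last map is an isomorphism on cohomology. Hence $a^{*}\mathcal{F}$ has no cohomology. Since $a\circ i_{1}=\mathrm{id}$, the identity of $H^{*}(W,\mathcal{F})$ factors through $H^{*}(\A^{1}\times W,a^{*}\mathcal{F})=0$. \qed

\subsection{Proof of Lemma \ref{lem:cosets}}

Let $\mu\subset R^{\times}$ be the group of roots of unity of order prime to $p$. It is a divisible $\Z[1/p]$-module, so every homomorphism $\tau$ from a submodule $\Xi'$ to $\mu$ extends to $\Xi$, and the extension has finite image. Hence the torsion cosets are exactly the subschemes defined by equations $\xi=\tau(\xi)$, for $\xi\in\Xi'$, with $(\Xi',\tau)$ such a pair.

Consider two pairs $(\Xi',\tau')$ and $(\Xi'',\tau'')$. If $\tau'$ and $\tau''$ disagree on $\Xi'\cap\Xi''$, the two cosets are disjoint, because distinct elements of $\mu$ differ by a unit of $R$. Otherwise they glue to a homomorphism on $\Xi'+\Xi''$, and the intersection is again a torsion coset.

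It remains to treat $\Spec R[\Xi/\Xi']$. The module $\Xi/\Xi'$ is the sum of some $\Z[1/p]^{d}$ and a finite group of order prime to $p$. So this scheme is a finite disjoint union of copies of the inverse limit of $\Gm^{d}$ along the $p$-th power map. The torus $\Gm^{d}$ is cohomologically constant, and by continuity so is the limit. \qed

\begin{thebibliography}{DHKM}

\bibitem[Ba]{Ba} T. Baird, \emph{Cohomology of the space of commuting $n$-tuples in a compact Lie group}, Algebr. Geom. Topol. 7 (2007), 737--754.

\bibitem[Be]{Be} M. Bergeron, \emph{The topology of nilpotent representations in reductive groups and their maximal compact subgroups}, Geom. Topol. 19 (2015), 1383--1407.

\bibitem[BeSi]{BeSi} M. Bergeron and L. Silberman, \emph{A note on nilpotent representations}, J. Group Theory 19 (2016), 125--135.

\bibitem[Bo]{Bo} A. Borel, \emph{Sous-groupes commutatifs et torsion des groupes de Lie compacts connexes}, T\^ohoku Math. J. 13 (1961), 216--240.

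\bibitem[BFM]{BFM} A. Borel, R. Friedman and J. W. Morgan, \emph{Almost commuting elements in compact Lie groups}, Mem. Amer. Math. Soc. 157 (2002), no. 747.

\bibitem[BoTi]{BoTi} A. Borel and J. Tits, \emph{\'El\'ements unipotents et sous-groupes paraboliques de groupes r\'eductifs. I}, Invent. Math. 12 (1971), 95--104.

\bibitem[CGP]{CGP} B. Conrad, O. Gabber and G. Prasad, \emph{Pseudo-reductive groups}, second edition, Cambridge University Press, 2015.

\bibitem[DHKM]{DHKM} J.-F. Dat, D. Helm, R. Kurinczuk and G. Moss, \emph{Moduli of Langlands parameters}, J. Eur. Math. Soc. 27 (2025); arXiv:2009.06708.

\bibitem[De]{De} P. Deligne, \emph{Th\'eor\`emes de finitude en cohomologie $\ell$-adique}, in Cohomologie \'etale (SGA $4\frac{1}{2}$), Lecture Notes in Math. 569, Springer, 1977.

\bibitem[FrPa]{FrPa} E. M. Friedlander and B. Parshall, \emph{\'Etale cohomology of reductive groups}, in Algebraic $K$-theory (Evanston, 1980), Lecture Notes in Math. 854, Springer, 1981, 127--140.

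\bibitem[GrRy]{GrRy} R. L. Griess and A. J. E. Ryba, \emph{Embeddings of $\mathrm{PGL}_{2}(31)$ and $\mathrm{SL}_{2}(32)$ in $E_{8}(\C)$}, with appendices by M. Larsen and J.-P. Serre, Duke Math. J. 94 (1998), 181--211.

\bibitem[GH]{GH} S. Gritschacher and C. Hone, \emph{Torsion primes for spaces of commuting elements in Lie groups}, arXiv:2608.21191.

\bibitem[Je]{Je} J. Jelisiejew, \emph{Pathologies on the Hilbert scheme of points}, Invent. Math. 220 (2020), 581--610.

\bibitem[KaSm]{KaSm} V. G. Kac and A. V. Smilga, \emph{Vacuum structure in supersymmetric Yang--Mills theories with any gauge group}, in The many faces of the superworld, World Scientific, 2000, 185--234.

\bibitem[OkWi]{OkWi} C. Okay and B. Williams, \emph{On the mod-$\ell$ homology of the classifying space for commutativity}, Algebr. Geom. Topol. 20 (2020), 883--923.

\bibitem[PeSo]{PeSo} A. Pettet and J. Souto, \emph{Commuting tuples in reductive groups and their maximal compact subgroups}, Geom. Topol. 17 (2013), 2513--2593.

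\bibitem[SGA4]{SGA4} M. Artin, A. Grothendieck and J.-L. Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas}, Lecture Notes in Math. 269, 270, 305, Springer, 1972--1973.

\bibitem[Sp]{Sp} T. A. Springer, \emph{A purity result for fixed point varieties in flag manifolds}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 31 (1984), 271--282.

\bibitem[St]{St} R. Steinberg, \emph{Torsion in reductive groups}, Adv. Math. 15 (1975), 63--92.

\bibitem[Su]{Su} D. A. Suprunenko, \emph{Matrix groups}, Transl. Math. Monogr. 45, Amer. Math. Soc., 1976.

\end{thebibliography}

\end{document}
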